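\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\centerline{\bf Proof:}\medskip}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Hamiltonian structures of arbitrary order for systems with Jordan blocks:
linear degeneracy and soliton gas reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every multiple eigenvalue of a quasilinear system is linearly degenerate if the system preserves a Hamiltonian operator of corank at most one. The operator may have any order, may be nonlocal and may depend on derivatives of the fields. No normal form of the system is assumed. The statement fails in corank two, already for first-order operators. For delta-functional reductions of the kinetic equation for soliton gas, we characterise all analytic kernels that allow a non-degenerate local Hamiltonian structure of some order. This class is strictly wider than the one known for first-order structures.
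\end{abstract}

\section{Introduction}

Consider a quasilinear system
\begin{equation}\label{q}
R_t=A(R)R_x,\qquad R=(R^1,\dots,R^n)^T,
\end{equation}
with a smooth matrix $A$ that has multiple eigenvalues. Vergallo and Ferapontov \cite{VF1} studied the case where $A$ consists of upper-triangular Toeplitz blocks of size greater than one, with distinct eigenvalues. They proved that such a system is linearly degenerate if it is Hamiltonian with respect to a Dubrovin--Novikov operator \cite{DN},
\begin{equation}\label{DN}
B^{ij}=g^{ij}(R)D+\Gamma^{ij}_k(R)R^k_x,
\end{equation}
with $\det g\ne0$. Here $D$ is the total $x$-derivative. The converse for a single $2\times2$ block was treated in \cite{RV}, and the equations for $g$ were analysed for a class of integrable Toeplitz systems in \cite{LPG}. These works rest on Tsarev's conditions for the metric \cite{Ts}, so they concern first-order operators with invertible leading term. Linear degeneracy is also known for conservative systems with a homogeneous third-order Hamiltonian operator whose leading term is invertible \cite{FPV}.

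We allow an arbitrary matrix $A$ and an arbitrary matrix pseudo-differential operator
$$
B=\sum_{k\le d}B_k(x,R,R_x,R_{xx},\dots)\,D^k .
$$
Each $B_k$ is a smooth function of finitely many arguments, and all $B_k$ are defined on a common open subset of the jet space. We call $B$ {\it local} if it contains no negative powers of $D$. Let $L$ be the linearisation (Fr\'echet derivative) of $A(R)R_x$. System (\ref{q}) {\it preserves} $B$ if
\begin{equation}\label{inv}
B_t=LB+BL^*,\qquad\text{equivalently,}\qquad (D_t-L)B=B(D_t+L^*),
\end{equation}
where $t$-derivatives are taken by virtue of (\ref{q}) and $*$ is the formal adjoint. This says that the flow preserves the bracket defined by $B$. It holds whenever $R_t=B\,\delta H/\delta R$ with a local Hamiltonian operator $B$ \cite[Section 7.3]{Ol}. For nonlocal $B$ we take it as part of the definition of a Hamiltonian structure of the system.

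The rank of $B$ is computed over the skew field of scalar pseudo-differential operators, and $B$ is {\it non-degenerate} if its corank is zero. This is weaker than invertibility of the leading coefficient. We obtain the following results.

\begin{itemize}
\item If (\ref{q}) preserves an operator of corank at most one, then all multiple eigenvalues of $A$ are linearly degenerate. In general, each multiple eigenvalue that is not linearly degenerate adds at least two to the corank, and a Toeplitz block with such an eigenvalue adds its whole size (Theorem 1 of Section \ref{sec:main}). These bounds are attained (Proposition 2).

\item For operators (\ref{DN}) with $\det g\neq 0$, each eigenvalue is constant along the eigenvectors of all its Jordan blocks of size greater than one, even when several blocks share that eigenvalue (Theorem 2).

\item A delta-functional reduction of the soliton gas equation with an analytic kernel $G$ has a non-degenerate local Hamiltonian structure if and only if
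\begin{equation}\label{crit}
(P_i+P_k)\,G(\eta^i,\eta^k)=0\qquad\text{for all } i\ne k,
\end{equation}
for some nonzero linear ordinary differential operators $P_i$ in the variables $\eta^i$ (Theorem 3 of Section \ref{sec:gas}). This extends to all orders the classification of \cite{VF2}, where structures (\ref{DN}) were shown to require $G=\phi(\mu)\phi(\eta)f[a(\mu)-a(\eta)]$.
\end{itemize}

The proof of Theorem 1 uses no metric. To a Jordan block we attach certain one-forms, built from the lower-order terms of $L$ in the spirit of Levi conditions for weakly hyperbolic equations. They survive pseudo-differential changes of the unknowns and change sign on passing to the adjoint equation. An invertible solution of (\ref{inv}) therefore forces them to vanish, and this implies linear degeneracy.

As an illustration, take the system
\begin{equation}\label{ex}
R^1_t=R^1R^1_x+R^2_x,\qquad R^2_t=R^1R^2_x .
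\end{equation}
By \cite{VF1} it has no structure (\ref{DN}) with $\det g\ne0$. By Theorem 1 it preserves no nonzero operator at all. The same holds for the integrable single-block systems of \cite{XF}, which are governed by the modified KP hierarchy and are not linearly degenerate. On the other hand, Proposition 2 embeds (\ref{ex}) into a four-component Toeplitz system that is Hamiltonian with respect to an operator (\ref{DN}) of rank two.

\section{Linearly degenerate eigenvalues}
\label{sec:ld}

We work on the open dense set where the Jordan type of $A$ is locally constant, so that eigenvalues and Jordan frames can be chosen smooth. They may be complex-valued. The identity matrix is denoted by $E$.

Let $\det(zE-A)=z^n+f_1z^{n-1}+\dots+f_n$. As in \cite{Fer,VF1}, system (\ref{q}) is called linearly degenerate if
\begin{equation}\label{ld}
df_1\,A^{n-1}+df_2\,A^{n-2}+\dots+df_n=0 .
\end{equation}
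If $\lambda_\alpha$ are the distinct eigenvalues and $m_\alpha$ their algebraic multiplicities, the left-hand side equals
$$
-\sum_\alpha m_\alpha\,d\lambda_\alpha\,(A-\lambda_\alpha)^{m_\alpha-1}\prod_{\beta\ne\alpha}(A-\lambda_\beta)^{m_\beta}.
$$
On the generalised eigenspace $V_\alpha$ only the term with index $\alpha$ survives, and the product in it is invertible. We therefore call $\lambda_\alpha$ {\it linearly degenerate} if $d\lambda_\alpha$ vanishes on $(A-\lambda_\alpha)^{m_\alpha-1}V_\alpha$. Condition (\ref{ld}) says that all eigenvalues have this property. It holds automatically for an eigenvalue with more than one Jordan block; Theorem 2 addresses that case.

Now let $\lambda$ be an eigenvalue with a single Jordan block of size $m>1$. Take a Jordan frame of $A$ and its dual coframe, and let $e_a,\omega^a$, $1\le a\le m$, be the members that belong to $\lambda$:
$$
Ae_a=\lambda e_a+e_{a-1},\qquad \omega^aA=\lambda\omega^a+\omega^{a+1},\qquad e_0=0,\quad \omega^{m+1}=0 .
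$$
Linear degeneracy of $\lambda$ means $e_1(\lambda)=0$. System (\ref{q}) contains the equations $\omega^a(R_t)=\lambda\omega^a(R_x)+\omega^{a+1}(R_x)$. Under a variation $\varphi$ of $R$ with components $\varphi^a=\omega^a(\varphi)$, the quantity $\omega^a(R_t)$ changes by $D_t\varphi^a+d\omega^a(\varphi,R_t)$, and similarly for $\omega^a(R_x)$. The linearised equations are thus
$$
D_t\varphi^a=\lambda D\varphi^a+D\varphi^{a+1}+d\lambda(\varphi)\,\omega^a(R_x)-d\omega^a(\varphi,(A-\lambda)R_x)+d\omega^{a+1}(\varphi,R_x).
$$
Hence the diagonal block of the linearisation in this frame is $(\lambda E+N)D+M(R_x)$, where $N$ is the constant upper-triangular nilpotent Jordan block and
$$
M^a_b(X)=e_b(\lambda)\,\omega^a(X)-d\omega^a(e_b,(A-\lambda)X)+d\omega^{a+1}(e_b,X).
$$
Define the one-forms
\begin{equation}\label{kappa}
\kappa_k=\tr(N^kM)=\sum_{b=1}^{m-k}M^{b+k}_b,\qquad k=1,\dots,m-1 .
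\end{equation}
We say that $\lambda$ {\it has a Riemann invariant} if the left eigenvector $\omega^m$ is proportional to the differential of a function. For a Toeplitz block, the last coordinate of the block is such a function.

\stm{Proposition 1}{One has
\begin{equation}\label{id}
\sum_{k=1}^{m-1}k\,\kappa_k(e_{k+1})=\frac{m(m-1)}2\,e_1(\lambda).
\end{equation}
If $\lambda$ has a Riemann invariant, then $\kappa_{m-1}=e_1(\lambda)\,\omega^m$.}

\pf

Set $\tau_k=\sum_{b=1}^{m-k}d\omega^{b+k}(e_b,e_k)$, so that $\tau_m=0$. Formula (\ref{kappa}) gives
$$
\kappa_k(e_{k+1})=e_1(\lambda)-\tau_k+\tau_{k+1}.
$$
Summing by parts,
$$
\sum_{k=1}^{m-1}k(\tau_k-\tau_{k+1})=\sum_{k=1}^{m-1}\tau_k=\sum_{b,k\ge1,\ b+k\le m}d\omega^{b+k}(e_b,e_k).
$$
The last sum vanishes because its terms are skew in $b,k$. This proves (\ref{id}).

If $\omega^m=h\,d\rho$, then $d\omega^m=dh\wedge d\rho$, and $d\rho$ annihilates both $e_1$ and $(A-\lambda)X$. Thus only the first term of $\kappa_{m-1}=M^m_1$ remains. \eop

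\section{Linear degeneracy of Hamiltonian systems with Jordan blocks}
\label{sec:main}

We first specify the field of coefficients. Take the jet coordinates, the entries of $A$ and of all $B_k$, the eigenvalues, and the components of the Jordan frame and coframe. Together with all their partial derivatives, they generate a countable ring closed under $D$ and $D_t$. The boundary of the zero set of each element is nowhere dense. By Baire's theorem, there is a dense set of points of the infinite jet space at which every element is either nonzero or identically zero nearby. We call these points {\it generic}.

At a generic point, germs of quotients of elements of the ring form a differential field. Pseudo-differential operators over it form a skew field, over which the rank of $B$ is taken. For analytic data one can simply use meromorphic functions.

\stm{Theorem 1}{Let system (\ref{q}) preserve a pseudo-differential operator $B$. Then at every generic point
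\begin{equation}\label{bound}
\corank B\ \ge\ \sum_\lambda \nu(\lambda).
\end{equation}
The sum is over the multiple eigenvalues that are not linearly degenerate. The number $\nu(\lambda)$ is the multiplicity of $\lambda$ if $\lambda$ has a Riemann invariant, and is $2$ otherwise.

In particular, if $\corank B\le1$, then all multiple eigenvalues are linearly degenerate. If in addition $A$ has no simple eigenvalues, the system satisfies (\ref{ld}).}

Neither skew-symmetry nor the Jacobi identity is required.

\subsection{Two lemmas}

A substitution $\varphi=T\tilde\varphi$ with an invertible matrix operator $T$ replaces $D_t-L$ by $T^{-1}(D_t-L)T$ and $B$ by $T^{-1}B(T^*)^{-1}$. It preserves both (\ref{inv}) and the rank of $B$. Passing to a Jordan frame, we may assume $L=JD+L_0$, where $J=\diag(J_\alpha)$ has one diagonal block for each eigenvalue and $L_0$ is a matrix of functions. The first lemma is a block version of the formal diagonalisation used in the symmetry approach \cite{MSY}.

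\stm{Lemma 1}{(a) A substitution $T=E+T_1D^{-1}+\dots$ turns $L$ into $\diag(L_\alpha)$, where $L_\alpha=J_\alpha D+M_\alpha+O(D^{-1})$ and $M_\alpha$ are the diagonal blocks of $L_0$.

(b) If $L=\diag(L_\alpha)$ has order one and the coefficients $J_\alpha$ of $D$ have pairwise disjoint spectra, then every solution $B$ of (\ref{inv}) is block-diagonal.}

\pf

(a) We solve $LT-T_t=T\tilde L$ with block-diagonal $\tilde L=JD+\sum_{k\ge0}\tilde L_kD^{-k}$. The coefficient of $D^{1-k}$ expresses $\tilde L_{k-1}-[J,T_k]$ through terms found earlier. For $k=1$ it reads $\tilde L_0-[J,T_1]=L_0$. The map $[J,\cdot\,]$ is invertible on matrices with zero diagonal blocks, so each step is solvable with $T_k$ of that form.

(b) If $B_{\alpha\beta}\ne0$ for some $\alpha\ne\beta$, its leading coefficient $b$ satisfies $J_\alpha b=bJ_\beta^T$. As the spectra are disjoint, $b=0$, a contradiction. \eop

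Fix an eigenvalue $\lambda$ of multiplicity $m$ and put $\cD=D_t-\lambda D$. We enlarge the skew field to Laurent series in $D^{-1/m}$, with the usual rule $D^s f=\sum_{j\geq 0}\binom sj D^j(f)D^{s-j}$. The order of a matrix is the maximal order of its entries. The commutator of scalar operators of orders $s$ and $s'$ has order at most $s+s'-1$. In particular, $[\cD,\cdot\,]$ does not raise the order. For square matrices $Z,U$ with $U$ invertible, define $Z^U$ by
$$
\cD-Z^U=U^{-1}(\cD-Z)U,\qquad\text{that is,}\qquad Z^U=U^{-1}ZU-U^{-1}[\cD,U].
$$
For $k\ge1$, let $c_k(Z)$ be the coefficient of $D^k$ in $\tr Z^{k+1}$. Call $U$ a {\it unit} if both $U$ and $U^{-1}$ have order at most zero.

\stm{Lemma 2}{Let $U$ be a unit or an invertible diagonal matrix. If $Z$ and $Z^U$ have order less than one, then $c_k(Z^U)=c_k(Z)$ for all $k\ge1$.}

\pf

Let $q\in[0,1)$ bound both orders. In either case $U^{-1}[\cD,U]$ has order at most zero. Hence $(Z^U)^{k+1}-U^{-1}Z^{k+1}U$ has order at most $kq<k$. Moreover,
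$$
\tr(U^{-1}Z^{k+1}U)-\tr Z^{k+1}=\sum_{a,b}\big[(U^{-1})_{ab},(Z^{k+1}U)_{ba}\big].
$$
In either case, the orders of the two factors in each nonzero commutator add up to at most $(k+1)q$. The sum therefore has order at most $(k+1)q-1<k$. \eop

\subsection{Proof of Theorem 1}

By Lemma 1 we may assume that $L$ and $B$ are block-diagonal, so that $\corank B=\sum_\alpha\corank B_\alpha$. Let $\lambda=\lambda_\alpha$ be a multiple eigenvalue that is not linearly degenerate. It has a single Jordan block of size $m>1$, and $e_1(\lambda)\ne0$. We must show that $\corank B_\alpha\ge \nu(\lambda)$.

With $M=M(R_x)$, equation (\ref{inv}) gives $(\cD-Z)B_\alpha=B_\alpha(\cD-Z')$, where
\begin{align*}
Z&=L_\alpha-\lambda D=ND+M+O(D^{-1}),\\
Z'&=-L_\alpha^*-\lambda D=N^TD-M^T+\lambda_xE+O(D^{-1}).
\end{align*}
The operators $Z$, $Z'$ and $B_\alpha$ contain only integer powers of $D$.

\medskip\noindent{\bf Step 1: lowering the order.} We use a shearing transformation, as in the theory of irregular singular points \cite{Wa}. Put
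$$
W=\diag(D^{-1/m},D^{-2/m},\dots,D^{-1}),\qquad Y=Z^W,\qquad Y'=(Z')^{W^{-1}},
$$
and $\hat B=W^{-1}B_\alpha W^{-1}$. Then
\begin{equation}\label{Y}
(\cD-Y)\hat B=\hat B(\cD-Y').
\end{equation}
Passing from $Z$ to $W^{-1}ZW$ adds $(a-b)/m$ to the order of the $(a,b)$ entry. For $Z'$ the same amount is subtracted. Hence $Y$ and $Y'$ have order $q=1-1/m$, with leading coefficients
\begin{equation}\label{lead}
K=N+\kappa E_{m1},\qquad K'=N^T-\kappa E_{1m},\qquad \kappa=\kappa_{m-1}(R_x).
\end{equation}
Here $E_{ab}$ has a single nonzero entry, equal to $1$, in position $(a,b)$.

The difference $Y^{k+1}-W^{-1}Z^{k+1}W$ has order at most $kq<k$. Since $N$ is constant,
$$
Z^{k+1}=N^{k+1}D^{k+1}+\sum_{j=0}^kN^jMN^{k-j}\,D^k+O(D^{k-1}).
$$
The diagonal entries of this matrix have order at most $k$, so conjugation by $W$ does not alter their coefficients of $D^k$. The same computation applies to $Y'$, where $\lambda_xE$ does not contribute because $\tr N^k=0$. Thus, for $1\le k\le m-1$,
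\begin{equation}\label{sign}
c_k(Y)=(k+1)\,\kappa_k(R_x),\qquad c_k(Y')=-(k+1)\,\kappa_k(R_x).
\end{equation}

\medskip\noindent{\bf Step 2: if $\lambda$ has a Riemann invariant, then $B_\alpha=0$.} In this case $\kappa\ne0$ by Proposition 1. Suppose that $\hat B\ne0$, and let $b$ be its leading coefficient. Since $q>0$, the top order of (\ref{Y}) gives $Kb=bK'$, hence $K^mb=b(K')^m$. By (\ref{lead}), $K^m=\kappa E$ and $(K')^m=-\kappa E$. So $b=0$, a contradiction.

\medskip\noindent{\bf Step 3: in all cases, $\corank B_\alpha\ge2$.} Suppose that $\corank B_\alpha\le1$. We show that $c_k(Y)=c_k(Y')$ for all $k\ge1$. By (\ref{sign}), all $\kappa_k$ then vanish, and (\ref{id}) gives the contradiction $e_1(\lambda)=0$.

Apply Gaussian elimination to the rows and columns of $\hat B$, always choosing a pivot of maximal order. All multipliers then have order at most zero. So $\hat B=U\Delta V$, where $U,V$ are units and $\Delta$ is diagonal, with its zero entry (if any) in the last place. The matrices $\tilde Y=Y^U$ and $\tilde Y'=(Y')^{V^{-1}}$ have order at most $q$. By Lemma 2 they have the same $c_k$ as $Y$ and $Y'$, respectively. They satisfy
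\begin{equation}\label{Delta}
(\cD-\tilde Y)\Delta=\Delta(\cD-\tilde Y').
\end{equation}
If $\Delta$ is invertible, then $\tilde Y'=\tilde Y^\Delta$, and Lemma 2 gives the claim.

Otherwise $\Delta=\diag(\Delta_0,0)$ with $\Delta_0$ invertible of size $m-1$. Then (\ref{Delta}) implies
$$
\tilde Y=\begin{pmatrix}Y_0&*\\0&\pi\end{pmatrix},\qquad
\tilde Y'=\begin{pmatrix}Y'_0&0\\ *&\pi'\end{pmatrix},\qquad Y_0'=Y_0^{\Delta_0}.
$$
The coefficients $c_k$ are additive over the diagonal blocks of a block-triangular matrix, and $c_k(Y_0)=c_k(Y_0')$ by Lemma 2. It suffices to prove that the scalar operators $\pi,\pi'$ have order at most zero, since then $c_k(\pi)=c_k(\pi')=0$.

The last row $y$ of $(WU)^{-1}$ satisfies
$$
yB_\alpha=0,\qquad y(\cD-Z)=(\cD-\pi)y .
$$
The matrix $B_\alpha$ has corank one and contains only integer powers of $D$. Hence $y=zy_0$, where $z$ is a nonzero scalar operator and $y_0$ is a row with only integer powers, one of whose entries is $1$. The corresponding entry of the equation $y_0(\cD-Z)=(\cD-\pi^z)y_0$ shows that $\pi^z$ is an entry of $y_0Z$. So $\pi^z$ contains only integer powers.

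On the other hand, $\pi^z-z^{-1}\pi z$ has order at most zero, and $z^{-1}\pi z$ has the same order as $\pi$, which is less than one. Thus $\pi^z$ has order less than one, hence at most zero. The same then holds for $\pi$.

For $\pi'$ one argues in the same way with the last column $y'$ of $(VW)^{-1}$, which satisfies $B_\alpha y'=0$ and $(\cD-Z')y'=y'(\cD-\pi')$.

This proves (\ref{bound}). Condition (\ref{ld}) extends from generic points by continuity. \eop

\noindent{\bf Remark.} The roles of $Z$ and $Z'$ can be exchanged throughout. Theorem 1 therefore also holds for operators $\Omega$ with $\Omega_t+\Omega L+L^*\Omega=0$, in particular for symplectic structures.

\medskip\noindent{\bf Remark.} Step 3 shows that $\corank B\le1$ forces all the forms $\kappa_k$ to vanish. For $m\ge3$ this is stronger than linear degeneracy. For instance, the $3\times3$ Toeplitz matrix $A=R^2E+N$, whose eigenvalue is the second coordinate, is linearly degenerate but has $\kappa_1=dR^3\ne0$.

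\subsection{Sharpness of the bound}

The next construction adapts the familiar parametrisation of a field theory. One restricts solutions of (\ref{q}) to a curve $t=a(x)$, and adjoins the slope $b=a_x$ and a momentum $p$ as new fields.

\stm{Proposition 2}{For any matrix $A(R)$, put $V=A(E+bA)^{-1}R_x$. In the variables $(R,p,b)$, the operator
$$
B=\begin{pmatrix}0&V&0\\-V^T&0&D\\0&D&0\end{pmatrix}
$$
is a Hamiltonian operator of the form (\ref{DN}) and has rank two. The Hamiltonian $\int(p+\frac12b^2)\,dx$ generates the system
\begin{equation}\label{ext}
R_t=A(E+bA)^{-1}R_x,\qquad p_t=b_x,\qquad b_t=0 .
\end{equation}}

\pf

Only the Jacobi identity needs checking, and it is enough to do so on linear functionals. The functional $\int f(x)p\,dx$ generates the vector field $X_f$ with $X_fR=fV$, $X_fp=0$, $X_fb=f_x$. Write $V=Aw$, where $(E+bA)w=R_x$. Applying $X_f$ to the last relation gives
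$$
(E+bA)X_fw+f_xAw+b(X_fA)w=f_xV+fV_x .
$$
The terms with $f_x$ cancel, and $X_fA$ is proportional to $f$. Hence $X_fV=f\tilde V$ with $\tilde V$ independent of $f$, and so $[X_f,X_{\tilde f}]=0$.

Functionals linear in $p$ commute with each other. Commutativity of the fields $X_f$ is therefore the Jacobi identity for triples containing at least two such functionals. If two members of a triple depend only on $(R,b)$, all three terms of the identity vanish. Indeed, functionals independent of $p$ commute, and $X_f$ preserves independence of $p$. \eop

Let $A$ consist of Toeplitz blocks of size greater than one, with distinct nonzero eigenvalues, none of them linearly degenerate. Then $A(E+bA)^{-1}$ has the same properties, with eigenvalues $\lambda/(1+b\lambda)$. The pair $(p,b)$ forms one more Toeplitz block, with eigenvalue zero. For system (\ref{ext}), both sides of (\ref{bound}) equal $n$.

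Starting from (\ref{ex}), we obtain a Hamiltonian Toeplitz system with $\corank B=2$ which is not linearly degenerate. So the assumption $\det g\ne0$ used in \cite{VF1} can be weakened to $\corank B\le1$, but not to $\corank B\le2$.

\subsection{First-order structures and coinciding eigenvalues}

\stm{Theorem 2}{Let (\ref{q}) be Hamiltonian with respect to an operator (\ref{DN}) with $\det g\ne0$. Wherever the Jordan type of $A$ is locally constant, every eigenvalue $\lambda$ satisfies $d\lambda=0$ on $\ker(A-\lambda)\cap\operatorname{im}(A-\lambda)$. In particular, if all Jordan blocks have size greater than one, each eigenvalue is constant along its whole eigenspace.}

\pf

Tsarev's conditions \cite{Ts} say that $A$ is self-adjoint with respect to $g$ and that the tensor $C(X,Y,Z)=g((\nabla_XA)Y,Z)$ is totally symmetric. By the canonical form of a self-adjoint operator, the generalised eigenspace at a given point is an orthogonal sum of non-degenerate subspaces, each spanned by one Jordan chain. The eigenvectors of the chains of length greater than one span $\ker(A-\lambda)\cap\operatorname{im}(A-\lambda)$.

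Let $e_1,\dots,e_m$, $m>1$, be one of these chains, extended to a local Jordan chain of vector fields. The product $g(e_a,e_b)$ depends only on $a+b$ and vanishes for $a+b\le m$. Hence $\gamma=g(e_1,e_m)\ne0$. For $e=\sum_a z^{a-1}e_a$, with a parameter $z$, we have
$$
(A-\lambda-z)e\equiv0,\qquad g(e,e)\equiv m\gamma z^{m-1}\pmod{z^m}.
$$
Apply $\nabla_X$ to the first relation and pair the result with $e$. This gives
$$
C(X,e,e)\equiv m\gamma\,X(\lambda)\,z^{m-1}\pmod{z^m}.
$$
Taking $X=e$, we find that the coefficient of $z^{m-1}$ in $C(e,e,e)$ is $m\gamma\,e_1(\lambda)$. Taking $X=\partial_ze$, we find that $\partial_zC(e,e,e)=3C(\partial_ze,e,e)$ is divisible by $z^{m-1}$. Therefore $m(m-1)\gamma\,e_1(\lambda)=0$. \eop

\section{Kinetic equation for soliton gas: local structures of arbitrary order}
\label{sec:gas}

El's kinetic equation \cite{El} is specified by a free velocity $S(\eta)$ and a symmetric kernel $G(\mu,\eta)$. For a distribution function $\sum_{i=1}^nu^i\delta(\eta-\eta^i)$ it becomes the $2n$-component system \cite{PTE}
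\begin{equation}\label{uv}
u^i_t=(u^iv^i)_x,\qquad \eta^i_t=v^i\eta^i_x,\qquad
v^i=\xi^i+\sum_{k\ne i}\epsilon^{ik}u^k(v^k-v^i),
\end{equation}
where $\xi^i=-S(\eta^i)$ and $\epsilon^{ik}=G(\eta^i,\eta^k)$. Its matrix has $n$ Jordan blocks of size two. Let $\hat\epsilon$ be the symmetric matrix with off-diagonal entries $\epsilon^{ik}$ and diagonal entries $-(1+\sum_{k\ne i}\epsilon^{ik}u^k)/u^i$, and let $\beta=-\hat\epsilon^{-1}$. Then $u^iv^i=(\beta\xi)_i$.

Structures (\ref{DN}) for (\ref{uv}) were constructed in \cite{VF1} and classified in \cite{VF2}. Nonlocal first-order structures were studied in \cite{Ve}, and a Poisson bracket for the full kinetic equation was given in \cite{BCD}. Here we admit local operators of any order. Their coefficients may be rational in derivatives, as for the higher Hamiltonian structures of gas dynamics \cite{ON}.

We assume that the spectral parameter ranges over an interval, that $S$ is analytic and non-constant, and that $G$ is analytic for $\mu\ne\eta$. The velocities $v^i$ are then generically distinct, since they are rational in $u$ and equal $\xi^i$ at $u=0$. Hamiltonian operators and the operators $P_i$ are taken to have analytic coefficients. All assertions are understood up to shrinking the domain.

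\stm{Theorem 3}{Let $n\ge2$. System (\ref{uv}) is Hamiltonian with respect to a non-degenerate local operator if and only if there are nonzero linear ordinary differential operators $P_i=\sum_jp_{ij}(\eta^i)\partial_{\eta^i}^j$ satisfying (\ref{crit}). In that case one can take the operator (\ref{B}) below, with
$$
H=\int\sum_iu^ih_i(\eta^i)\,dx,\qquad P_ih_i=\xi^i .
$$}

\subsection{Commuting flows and the linearised equations}

Given functions $\phi_i,\psi_i$ of one variable, and fixed lower limits of integration, consider the flow
\begin{equation}\label{flow}
\begin{gathered}
u^i_\tau=w^i_x+\psi_i(\eta^i)\eta^i_x,\qquad \eta^i_\tau=\frac{w^i}{u^i}\eta^i_x,\\
-(\hat\epsilon w)_i=\phi_i(\eta^i)+\sum_{k\ne i}\int^{\eta^k}G(\eta^i,\zeta)\psi_k(\zeta)\,d\zeta .
\end{gathered}
\end{equation}
These are the commuting flows found by Ferapontov and Pavlov \cite{FP}. System (\ref{uv}) corresponds to $\phi=\xi$, $\psi=0$. We need commutativity of any two of them in the present variables, so we include a direct check.

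\stm{Lemma 3}{Any two flows (\ref{flow}) commute.}

\pf

Mark the second flow by a tilde, and put
$$
z^k=w^k_{\tilde\tau}-\tilde w^k_\tau+\psi_k\eta^k_{\tilde\tau}-\tilde\psi_k\eta^k_\tau .
$$
For any function $\chi$ we have $(u^k\chi(\eta^k))_\tau=F_x$, where $F=w^k\chi(\eta^k)+\int^{\eta^k}\chi\psi_k$. Moreover $F_{\tilde\tau}-\tilde F_\tau=\chi(\eta^k)z^k$. The densities $u^k$ and $u^k\eta^k$ are coordinates, so it suffices to prove $z=0$.

Fix $i$ and, with a parameter $\mu$, set
\begin{align*}
\rho&=1+\sum_{k\ne i}G(\mu,\eta^k)u^k,\\
\sigma&=\phi_i(\mu)+\sum_{k\ne i}\Big(G(\mu,\eta^k)w^k+\int^{\eta^k}G(\mu,\zeta)\psi_k(\zeta)\,d\zeta\Big).
\end{align*}
At fixed $\mu$, the preceding formulae give $\rho_\tau=\sigma_x$ and $\sigma_{\tilde\tau}-\tilde\sigma_\tau=\sum_{k\ne i}G(\mu,\eta^k)z^k$. At $\mu=\eta^i$, the definitions of $w,\tilde w$ read $w^i\rho=u^i\sigma$ and $\tilde w^i\rho=u^i\tilde\sigma$. Differentiate the first of these by $\tilde\tau$ and the second by $\tau$, and subtract. The terms with $\rho_\mu$ cancel, and we obtain
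$$
\rho z^i-u^i\sum_{k\ne i}\epsilon^{ik}z^k=D\big(\tilde w^i\sigma-w^i\tilde\sigma\big),
$$
where $\mu=\eta^i$ is substituted before $D$ is applied. The right-hand side vanishes because $\tilde w^i\sigma=w^i\tilde w^i\rho/u^i=w^i\tilde\sigma$. Hence $\hat\epsilon z=0$. \eop

Let $C$ be the differential operator that sends a pair of $n$-vectors $(f,g)$ to the variation
$$
\delta u^i=D(\beta f)_i+g_i,\qquad \delta\eta^i=\frac{\eta^i_x}{u^i}(\beta f)_i .
$$
Its inverse is also a differential operator. Consider a profile $u(x),\eta(x)$ on a short interval $I$, with all $\eta^i_x>0$ and with disjoint ranges $\eta^i(I)$. The identities below are rational in the derivatives of the fields, so the choice of signs is no restriction. For $g$ compactly supported in $I$, put
$$
(\cG g)_i(x)=\sum_{k\ne i}\int_{y<x}G(\eta^i(x),\eta^k(y))\,g_k(y)\,dy,\qquad
\cX=C\begin{pmatrix}E&\cG\\0&E\end{pmatrix}.
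$$
If $\psi_i$ is compactly supported in $\eta^i(I)$ and the lower limits lie to the left of the supports, then flow (\ref{flow}) is
\begin{equation}\label{fg}
\cX(f,g),\qquad f_i=\phi_i(\eta^i),\quad g_i=\psi_i(\eta^i)\eta^i_x .
\end{equation}

Let $L$ be the linearisation of (\ref{uv}). By Lemma 3, the variation (\ref{fg}) is annihilated by $D_t-L$. The pair $(f,g)$ itself satisfies
$$
(f_i)_t=v^iDf_i,\qquad (g_i)_t=D(v^ig_i),
$$
which we abbreviate to $(f,g)_t=\Lambda(f,g)$. Along a given profile, the pairs in (\ref{fg}) include all compactly supported smooth pairs. Consequently
\begin{equation}\label{inter}
\cX_t+\cX\Lambda=L\cX .
\end{equation}

To an operator $g\mapsto\int_{y<x}K(x,y)g(y)\,dy$ we assign the series
$$
\sum_{j\ge0}(-1)^j(\partial_y^jK)(x,x)\,D^{-j-1}.
$$
This assignment respects $t$-differentiation and products with differential operators, and the formal adjoint corresponds to the kernel $-K(y,x)$. Indeed, each coefficient depends on a finite jet of $K$, so it is enough to check these facts for $K=a(x)b(y)$, where the series is $aD^{-1}b$. The series of an analytic kernel vanishes only if the kernel does. Thus (\ref{inter}) also holds for pseudo-differential operators, and the symmetry of $G$ gives $\cG^*=-\cG$ for the formal adjoint.

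\subsection{Proof of Theorem 3: necessity}

Let $B$ be a non-degenerate local Hamiltonian operator of (\ref{uv}). By (\ref{inter}), the operator $\tilde B=\cX^{-1}B(\cX^*)^{-1}$ satisfies (\ref{inv}) with $\Lambda$ in place of $L$. By Lemma 1(b) it does not mix pairs $(f_i,g_i)$ with different $i$. Being skew-adjoint, it has the form
$$
\tilde B=\begin{pmatrix}Q&P\\-P^*&Y\end{pmatrix},
$$
where $Q,P,Y$ are diagonal matrices of pseudo-differential operators. Therefore
\begin{equation}\label{loc}
C^{-1}B(C^*)^{-1}=\begin{pmatrix}Q-P\cG-\cG P^*-\cG Y\cG&P+\cG Y\\-P^*-Y\cG&Y\end{pmatrix}.
\end{equation}
The left-hand side is a differential operator, and $\cG$ has zero diagonal. Hence all $Y_i$, $P_i$ and $\cG_{ik}Y_k$ are differential operators. Restrict everything to an analytic profile with $\eta^i_x\ne0$, along which the nonzero operators among the $P_i,Y_i$ remain nonzero. They become ordinary differential operators in $x$.

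\medskip\noindent{\bf Case $Y=0$.} All $P_i$ are nonzero because $B$ is non-degenerate. By (\ref{loc}), the operator $P_i\cG_{ik}+\cG_{ik}P_k^*$ is differential for $i\ne k$. Its integral part has the analytic kernel
\begin{equation}\label{ker}
\big(P_i^{(x)}+P_k^{(y)}\big)\,G(\eta^i(x),\eta^k(y)),
\end{equation}
where the superscript indicates the variable on which an operator acts. This kernel must vanish. Rewriting each $P_i$ with $\eta^i$ as the independent variable along the profile, we obtain (\ref{crit}).

\medskip\noindent{\bf Case $Y_k\ne0$ for some $k$.} Take any $i\ne k$. Since $\cG_{ik}Y_k$ is differential, $(Y_k^*)^{(y)}$ annihilates $G(\eta^i(x),\eta^k(y))$. Locally, then, the functions $G(\mu,\cdot)$ lie in a space of some finite dimension $s$, and
$$
\det\big(G(\mu_a,\zeta_b)\big)_{a,b=0}^{s}=0 .
$$
By analyticity and symmetry, this identity holds on both convex sets $\{\max\mu_a<\min\zeta_b\}$ and $\{\max\zeta_b<\min\mu_a\}$. Hence every $\epsilon^{jl}$ is a finite sum of products of a function of $\eta^j$ and a function of $\eta^l$. For each $j$, take as a new $P_j$ a nonzero (Wronskian) operator that annihilates the finitely many factors depending on $\eta^j$. These operators satisfy (\ref{crit}). \eop

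\subsection{Proof of Theorem 3: sufficiency}

Assume (\ref{crit}). Regard $P=\diag(P_i)$ as an operator in $D$ by substituting $(\eta^i_x)^{-1}D$ for $\partial_{\eta^i}$. The kernels (\ref{ker}) vanish, so $P\cG+\cG P^*$ is a differential operator. With arbitrary functions $q_i(\eta^i)$, define
\begin{equation}\label{B}
B=C\begin{pmatrix}Q-P\cG-\cG P^*&P\\-P^*&0\end{pmatrix}C^*,\qquad
Q=\diag\Big(\frac1{\eta^i_x}\,(q_iD+Dq_i)\,\frac1{\eta^i_x}\Big).
\end{equation}
This operator is local and skew-adjoint. It is non-degenerate because all $P_i$ are nonzero.

For a functional $F$, the result of applying $C^*$ to its variational derivative is the pair $(\alpha,\gamma)$, where
$$
\alpha_i=\sum_k\beta_{ik}\Big(\frac{\eta^k_x}{u^k}\frac{\delta F}{\delta\eta^k}-D\frac{\delta F}{\delta u^k}\Big),\qquad
\gamma_i=\frac{\delta F}{\delta u^i}.
$$
For $F=H$ this pair is $(0,h)$. The flow generated by $H$ is thus $C(Ph,0)=C(\xi,0)$, which is (\ref{uv}).

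It remains to verify the Jacobi identity. It suffices to do so at each profile as above, for linear functionals with coefficients compactly supported in $I$. Define $\cS$ in the same way as $\cG$, but with integration over all of $I$. The transpose of the integral operator $\cG$ is $\cS-\cG$. Set
$$
\nabla F=\big(\alpha,\ \gamma+(\cS-\cG)\alpha\big),\qquad
\Theta=\begin{pmatrix}Q-P\cS&P\\-P^*&0\end{pmatrix}.
$$
The derivative of $F$ along $\cX(f,g)$ is the integral pairing $\langle\nabla F,(f,g)\rangle$. All integrals here are finite, since $\alpha$ and $g$ have compact support. By (\ref{B}), the Hamiltonian vector field of $F$ is $\cX\Theta\nabla F$. Hence
$$
\{F_1,F_2\}=\langle\nabla F_1,\Theta\nabla F_2\rangle .
$$

Now use $\eta^i$ as the independent variable in all components with index $i$. We treat $f_i$ and the second component of $\nabla F$ as functions, and $g_i\,dx$ and $\alpha_i\,dx$ as one-forms. Compactly supported variations of the profile do not change the ranges $\eta^i(I)$. In these variables, $Q_i$ becomes $q_i\partial_{\eta^i}+\partial_{\eta^i}q_i$, the operator $P_i$ is the given ordinary differential operator, and $(P\cS)_{ik}$ has kernel $P_iG(\eta^i,\eta^k)$. So neither the pairing nor $\Theta$ depends on the profile. Moreover, $\Theta$ is skew-symmetric by (\ref{crit}).

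Take three functionals $F_1,F_2,F_3$. Let $X_a$ be the flow (\ref{flow}) whose data $(\phi,\psi)$ are frozen at the value of $\Theta\nabla F_a$ on the chosen profile. On that profile, $X_a$ coincides with the Hamiltonian vector field of $F_a$, which has compact support. As $\Theta$ is constant and skew-symmetric, we have there
\begin{align*}
\{\{F_1,F_2\},F_3\}&=\langle X_3\nabla F_1,\Theta\nabla F_2\rangle-\langle X_3\nabla F_2,\Theta\nabla F_1\rangle\\
&=X_3X_2F_1-X_3X_1F_2 .
\end{align*}
The cyclic sum equals $[X_3,X_2]F_1+[X_1,X_3]F_2+[X_2,X_1]F_3$, which vanishes by Lemma 3. \eop

\subsection{Examples}

\noindent{\bf First-order operators $P_i$.} The kernels $\phi(\mu)\phi(\eta)f[a(\mu)-a(\eta)]$ satisfy (\ref{crit}) with $P_i=(a')^{-1}(\partial_{\eta^i}-\phi'/\phi)$. They include the KdV, sinh-Gordon, hard-rod, Lieb--Liniger, DNLS and separable kernels of \cite{VF1}. Since (\ref{B}) is linear in $(P,q)$, varying the functions $q_i$ gives infinitely many compatible non-degenerate local structures for every $n$.

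\medskip\noindent{\bf Harmonic kernels.} Every symmetric solution of $G_{\mu\mu}+G_{\eta\eta}=0$ satisfies (\ref{crit}) with $P_i=\partial_{\eta^i}^2$.

\medskip\noindent{\bf A kernel with no first-order structure.} Let
$$
G(\mu,\eta)=1+\mu\eta+e^{\mu^2+\eta^2}.
$$
Condition (\ref{crit}) holds with the third-order operator annihilating the space $\mathcal V$ spanned by $1,\mu,e^{\mu^2}$. So (\ref{uv}) has a non-degenerate local Hamiltonian structure for every $n$.

Here $(\log G)_{\mu\eta}\ne0$. By \cite[Theorem 1 and Section 2.3]{VF2}, a structure (\ref{DN}) with $\det g\ne0$ and $n\geq 2$ would then require (\ref{crit}) with $P_i=s_i\partial_{\eta^i}+c_i$, where $s_i\ne0$ and $c_i$ are functions of $\eta^i$. The operator $P_1=s\partial_\mu+c$ would preserve $\mathcal V$. Applying it to $1$ and $\mu$ shows that $c$ and $y=s+c\mu$ lie in $\mathcal V$. Applying it to $e^{\mu^2}$, and using the algebraic independence of $\mu$ and $e^{\mu^2}$, shows that
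$$
2\mu s+c=2\mu y+(1-2\mu^2)c
$$
is constant. Comparing coefficients, we find that $c$ is constant and $y=c\mu$. Hence $s=0$, a contradiction. The class of kernels in Theorem 3 is therefore strictly wider than that of \cite{VF2}.

\end{document}
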